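# Jet Broadening to All Orders in Opacity: Real and Virtual Corrections at High Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $O(\alpha_s)$ correction to the broadening $\langle p_\perp^2\rangle$ of a massless quark created inside a medium of screened Coulomb scatterers. We keep real and virtual terms, the exact momentum fraction, finite $N_c$ and a general density profile. At the kinematic scales for which a $\ln^2E$ narrowing has been reported, we find a broadening that grows as $\ln^3E$, and we obtain all subleading logarithms. We prove that the second and higher orders in opacity together stay bounded as $E\to\infty$. If a minimum formation time is imposed instead, the growth is $\ln^2E$, and we give the exact criterion for its sign. The soft gluon logarithm agrees with twist-4 evolution.

## 1 Introduction

The transverse momentum that a fast parton gains in nuclear matter is one of the most direct measures of the properties of that matter. Even so, published calculations disagree on the sign of its first radiative correction.

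Clayton, Sievert and Horowitz (CSH) [1] studied this correction at first order in opacity. They weighted the soft gluon spectrum of Gyulassy, Lévai and Vitev (GLV) [2] with a recoil momentum, and imposed $q_{\max}^2=3\mu E$ on the collisions and $k_{\max}=2x(1-x)E$ on the radiation. They reported a narrowing,

$$\langle p_\perp^2\rangle_{\rm NLO}\simeq-\frac{C_F\alpha_s}{4}\frac L\lambda\mu^2\ln^2\frac{4E}{\mu^2L},\tag{1}$$

in conflict with their reading of the twist-4 calculation of Kang et al. [3].

Soft gluon calculations in the BDMPS-Z formalism instead give a positive double logarithm [4–6]. Blaizot and Dominguez recovered it for a single scattering [7], and its resummation and thermal boundaries have since been studied [8, 9]. Zakharov included hard gluons in the harmonic oscillator approximation. He identified an additional negative term and found numerically that it dominates [10]. More recent one-loop work treats Drell–Yan spectra [11] and energy correlators [12]. The subeikonal corrections of Ref. [13] concern the collisional term.

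In this work we determine the high energy behavior of the complete one-loop correction, with Coulomb tails and any number of scatterings. For the scales of Ref. [1] we find

$$\langle p_\perp^2\rangle_{\rm NLO}=+\frac{5}{12}\frac{C_F\alpha_s}{\pi}\frac L\lambda\mu^2\ln^3\frac E\mu+O(\ln^2E).\tag{2}$$

Equation (27) gives the $\ln^2E$ and $\ln E$ terms as well. Equation (28) gives the leading term when formation times are bounded from below. Both hold to all orders in opacity.

Our starting point is a momentum space form of Zakharov's formalism [10, 14]. The negative term is his, and the soft double logarithm is that of Refs. [5, 7]. To our knowledge, the closed form kernel at finite $x$, the two asymptotic formulae and the bound on higher orders in opacity are new.

Section 2 derives the one-loop expression. Section 3 expands its first order in opacity at large $E$, and Sec. 4 bounds all the other orders. We compare with earlier calculations in Sec. 5 and conclude in Sec. 6.

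## 2 The Opacity Expansion

### 2.1 Collisional (LO) Momentum Broadening

A massless quark of energy $E$ is created at $t=0$ with no transverse momentum. The medium is the usual Gaussian color field, uncorrelated in time. A parton with Casimir $C_R$ receives kicks $\mathbf q$ at the rate $C_Rn(t)$, distributed with the Gyulassy–Wang measure [15]

$$\int_q\equiv\int\frac{d^2\mathbf q}{\pi}\frac{\mu^2}{(q^2+\mu^2)^2}\,\theta(q_{\max}-q),\qquad q_{\max}^2=3\mu E.\tag{3}$$

The profile $n\ge0$ may be any function of bounded variation with $\int_0^\infty(1+t)\,n\,dt<\infty$. We set $\chi=\int n\,dt$, so that the gluon opacity is $L/\lambda=C_A\chi$. Writing $\langle\cdot\rangle_n$ for the average with weight $n/\chi$, we define

$$\ln\bar t=\langle\ln t\rangle_n+\gamma_E,\qquad v=\langle\ln^2t\rangle_n-\langle\ln t\rangle_n^2 .$$

The kernel of Ref. [1] corresponds to $n\propto e^{-2t/L}$, for which $\bar t=L/2$ and $v=\pi^2/6$. We also use $\ell=\ln(2E/\mu)$ and $\ell_q=\ln(3E/\mu)$.

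After the medium average, the partonic density matrix obeys

$$\partial_t\rho=-i[H,\rho]+n\int_q\Big(\mathcal J^a_{\mathbf q}\rho\mathcal J^{a\dagger}_{\mathbf q}-\tfrac12\{\mathcal J^{a\dagger}_{\mathbf q}\mathcal J^a_{\mathbf q},\rho\}\Big),\qquad \mathcal J^a_{\mathbf q}=\sum_iT_i^ae^{i\mathbf q\cdot\mathbf r_i}.\tag{4}$$

Without radiation, the momentum distribution of the quark satisfies

$$\partial_tW_t(\mathbf P)=C_Fn\int_q[W_t(\mathbf P-\mathbf q)-W_t(\mathbf P)],\qquad W_0=\delta^2(\mathbf P).$$

Its final second moment is

$$\langle p_\perp^2\rangle_{\rm LO}=C_F\chi\int_qq^2=C_F\chi\mu^2(\ell_q-1)+O(1/E).\tag{5}$$

### 2.2 Radiative (NLO) Momentum Broadening

#### 2.2.1 Kinematics

Let the gluon carry energy fraction $x$ and transverse momentum $\mathbf k$, and let the quark carry $z=1-x$ and $\mathbf p$. Define

$$\mathbf P=\mathbf p+\mathbf k,\quad\boldsymbol\kappa=z\mathbf k-x\mathbf p,\quad\omega=xzE,\quad\Omega=\frac{\kappa^2}{2\omega},\quad A=\frac{2\omega}{\bar t}.$$

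The splitting vertex in the light-cone Hamiltonian $H$ is $-\Omega\boldsymbol\psi$, where

$$\boldsymbol\psi=f\Big(\frac{\kappa^2}{\Lambda^2}\Big)\frac{\boldsymbol\kappa}{\kappa^2}.$$

The color and helicity sums supply the measure $\frac{\alpha_s}{2\pi^2}P_{gq}\,dx\,d^2\boldsymbol\kappa$, with $P_{gq}=C_F(1+z^2)/x$.

The form factor $f$ imposes the kinematic limit. We place it in the vertex so that real and virtual gluons are cut off alike and probability is conserved. It may be any real Schwartz function with $f(0)=1$. With $D=y\,\partial_y$, we fix the meaning of $\Lambda$ and define a shape constant $\beta$ by

$$\int_0^\infty\frac{dy}y\,[f^2-\theta(1-y)]=0,\qquad\beta=\int_0^\infty\frac{dy}{y}(Df)^2.\tag{6}$$

An exponential $f$ has $\beta=1/4$. We treat two choices of $\Lambda$:

- **(K)** $\Lambda=2\omega$, which is the $k_{\max}$ of Ref. [1].
- **(F)** $\Lambda^2=2\omega/t_{\min}$, which is a minimum formation time, as in Ref. [5].

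#### 2.2.2 All Orders in Opacity

Consider the block of $\rho$ with a quark and a gluon in the amplitude and a lone quark in the conjugate amplitude. Call it $\mathbf u(t,\boldsymbol\kappa,\mathbf P)$. To first order in the vertex, Eq. (4) gives

$$\partial_t\mathbf u=(-i\Omega+n\mathcal L)\mathbf u+i\Omega\boldsymbol\psi W_t,\qquad\mathbf u(0)=0,\tag{7}$$

$$\mathcal L\mathbf u=\sum_{\nu=1}^3c_\nu\int_q\big[\mathbf u(\boldsymbol\kappa+\zeta_\nu\mathbf q,\mathbf P+\eta_\nu\mathbf q)-\mathbf u(\boldsymbol\kappa,\mathbf P)\big].$$

The three terms are the three pairs of lines to which a scattering center can attach:

| $\nu$ | pair | $c_\nu$ | $\zeta_\nu$ | $\eta_\nu$ |
|---|---|---|---|---|
| 1 | quark, gluon | $C_A/2$ | $1$ | $0$ |
| 2 | gluon, conjugate quark | $C_A/2$ | $z$ | $1$ |
| 3 | quark, conjugate quark | $C_F-C_A/2$ | $-x$ | $1$ |

The operator $\mathcal L$ is symmetric under the pairing $(\mathbf a,\mathbf u)=\int d^2\boldsymbol\kappa\,d^2\mathbf P\;\mathbf a\cdot\mathbf u$.

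The collision term of Eq. (4) raises the mean squared quark momentum at the rate $C_Fn\int_qq^2$ whether or not a gluon is present, because the quark–gluon cross terms cancel under $\mathbf q\to-\mathbf q$. The only part of $H$ that fails to commute with $p^2$ is the vertex. It removes a quark of momentum $\mathbf P$, which is the virtual term, and creates one of momentum $z\mathbf P-\boldsymbol\kappa$, which is the real term. Therefore

$$\frac{d\langle p^2\rangle}{dt}=C_Fn\int_qq^2+\frac{\alpha_s}{\pi^2}\int_0^1dx\,P_{gq}\,{\rm Re}\,(\mathbf a,-i\Omega\mathbf u),\tag{8}$$

$$\mathbf a=\Delta\,\boldsymbol\psi,\qquad\Delta=\kappa^2-2z\,\mathbf P\cdot\boldsymbol\kappa-(1-z^2)P^2.\tag{9}$$

To integrate over time, end the medium at a time $T$, which we send to infinity afterwards.

For $t<T$, substitute $-i\Omega\mathbf u=\partial_t\mathbf u-n\mathcal L\mathbf u-i\Omega\boldsymbol\psi W_t$. The last term has no real part and drops out.

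For $t>T$, damp each vertex by $e^{-\epsilon(t-T)}$ and let $\epsilon\to0$. The integral of $2\,{\rm Re}(\mathbf a,-i\Omega\mathbf u)$ is then $-2\,{\rm Re}(\mathbf a,\mathbf u(T))+(\mathbf a,\boldsymbol\psi W_T)$. The first piece cancels the boundary term from $t<T$. The second is

$$\int d^2\boldsymbol\kappa\,\psi^2\big[\kappa^2-(1-z^2)\langle p_\perp^2\rangle_{\rm LO}\big].$$

We subtract the $\kappa^2$ term, which is the vacuum broadening. The remaining term has the collinear divergence of the fragmentation function. We assign its region $\kappa<\mu_F$ to that function, so the quark is defined at a fixed resolution $\mu_F$. The result, to all orders in opacity, is

$$\langle p_\perp^2\rangle_{\rm NLO}=-\frac{\alpha_s}{2\pi}\int_0^1dx\,P_{gq}\Big[(1-z^2)\gamma_F\langle p_\perp^2\rangle_{\rm LO}+\frac2\pi{\rm Re}\int_0^\infty dt\,n\,(\mathcal L\mathbf a,\mathbf u)\Big],\tag{10}$$

where $\gamma_F=\int_{\mu_F^2}^\infty f^2\,d\kappa^2/\kappa^2$.

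#### 2.2.3 First Order in Opacity

At first order we insert $\mathbf u=\boldsymbol\phi_t\,\delta^2(\mathbf P)$, with $\boldsymbol\phi_t=\boldsymbol\psi\,(1-e^{-i\Omega t})$. The time integral produces the LPM factor $h=1-\langle\cos\Omega t\rangle_n$.

For a shift $\boldsymbol\xi$, write $\boldsymbol\kappa'=\boldsymbol\kappa+\boldsymbol\xi$ and $\boldsymbol\psi'=\boldsymbol\psi(\boldsymbol\kappa')$, and define

$$G_1=\boldsymbol\psi\cdot(\kappa^2\boldsymbol\psi-\kappa'^2\boldsymbol\psi'),\qquad G_2=2(\boldsymbol\xi\cdot\boldsymbol\kappa')\,\boldsymbol\psi\cdot\boldsymbol\psi',\qquad G_3=\boldsymbol\psi\cdot\boldsymbol\psi'.$$

Equation (10) becomes

$$\langle p_\perp^2\rangle_{\rm NLO,1}=\frac{\alpha_s}{\pi}C_F\chi\int_qq^2\mathcal Z(q),\qquad\mathcal Z=\int_0^1dx\,\frac{1+z^2}{2x}\frac{I}{q^2},\tag{11}$$

$$I=\int\frac{d^2\boldsymbol\kappa}\pi\,h\,\mathcal K-(1-z^2)C_Fq^2\gamma_F,$$

$$\mathcal K=2\sum_\nu c_\nu\Big[G_1+\frac{\eta_\nu z}{\zeta_\nu}G_2+\eta_\nu(1-z^2)q^2G_3\Big]_{\boldsymbol\xi=\zeta_\nu\mathbf q}.\tag{12}$$

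Let a bar denote the average over the direction of $\boldsymbol\xi$, and a superscript $\infty$ the value for $f\equiv1$. Clearly $\bar G_1^\infty=0$. Gauss's law in two dimensions gives $\bar G_3^\infty=\theta(\kappa-\xi)/\kappa^2$. The identity $2\boldsymbol\xi\cdot\boldsymbol\kappa'=\kappa'^2+\xi^2-\kappa^2$ then gives $\bar G_2^\infty=\min(1,\xi^2/\kappa^2)$. Hence

$$\begin{aligned}\bar{\mathcal K}^\infty={}&C_A\Big[\theta(zq-\kappa)+\frac{q^2}{\kappa^2}\theta(\kappa-zq)\Big]\\&+(2C_F-C_A)\Big[\frac{xq^2}{\kappa^2}\theta(\kappa-xq)-\frac zx\theta(xq-\kappa)\Big].\end{aligned}\tag{13}$$

This kernel is exact in $x$, $N_c$ and $q/\kappa$.

## 3 Asymptotic Scaling: First Order in Opacity

### 3.1 Preliminaries

In estimates we set $\mu=1$. Constants $C$ and $O(\cdot)$ may depend on $n$, $f$, $N_c$, $\mu_F$ and $t_{\min}$, but not on $E$, $x$ or $q$. We use three groups of elementary facts.

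1. The moment $\int_qq^s$ is $O(1)$ for $0\le s<2$, $O(\ell)$ for $s=2$, and $O(E^{s/2-1})$ for $s>2$.
2. Uniformly in $\Lambda$, $|\nabla^j\boldsymbol\psi|\le C\kappa^{-1-j}$.
3. The assumptions on $n$ give $0\le h\le C\min(1,\kappa^2/A)$ and, after an integration by parts, $|1-h|\le C\min(1,A/\kappa^2)$. The definition of $\bar t$ gives $\int_0^{K}h\,d\kappa^2/\kappa^2=\ln(K/A)+o(1)$ as $K\to\infty$.

We call an error in $I$ *negligible* if it contributes $O(1)$ to Eq. (11).

Let $g_i(\xi)=\int d\kappa^2\,h\,\bar G_i$. For $\kappa>2\xi$, Taylor's theorem gives

$$\big(\bar G_1,\ \bar G_2,\ \xi^2\bar G_3\big)=\frac{\xi^2}{\kappa^2}\,f\cdot\big(-D^2f-Df,\ f+2Df,\ f\big)+O(\xi^3/\kappa^3).$$

The remainder, integrated with $h$, is $O(\xi^3/\sqrt A)$.

For $\kappa<2\xi$ we have $|G_{1,2}|\le C\xi/\kappa$ and $|G_3|\le C/(\kappa\kappa')$. Since $h\le C\kappa/\sqrt A$, this region contributes $O(\xi^3/\sqrt A)$ to both sides. Thus, for all $\xi$, $A$ and $\Lambda$,

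$$\big(g_1,\ g_2,\ \xi^2g_3\big)=\xi^2(\gamma_1,\gamma_2,\gamma_3)+O(\xi^3/\sqrt A),\tag{14}$$

$$(\gamma_1,\gamma_2,\gamma_3)=\int_0^\infty\frac{dy}y\,h\,f\cdot\big(-D^2f-Df,\ f+2Df,\ f\big),\qquad y=\frac{\kappa^2}{\Lambda^2}.$$

Now use Eq. (6), $\int f\,Df\,dy/y=-1/2$ and $|1-h|\le C\sqrt A/\kappa$. They give

$$(\gamma_1,\gamma_2,\gamma_3)=\Big(\beta+\tfrac12,\ \ln\frac{\Lambda^2}A-1,\ \ln\frac{\Lambda^2}A\Big)+O\Big(\frac{\sqrt A}\Lambda\Big),\qquad\gamma_F=\ln\frac{\Lambda^2}{\mu_F^2}+O(\Lambda^{-1/2}).\tag{15}$$

We split $I$ into the part that survives as $x\to0$,

$$I_*=C_A\big[g_1(q)+g_1(zq)+g_2(zq)\big],$$

and the rest. Sections 3.2–3.4 treat case (K).

### 3.2 Large $x$ Terms

Every term of $I-I_*$ either carries a factor $1-z^2$ or has $\xi=xq$. Applying Eq. (14) to these terms therefore makes an error $O(xq^3\omega^{-1/2})$. Its contribution to Eq. (11) is $O(E^{-1/2}\int_qq^3)=O(1)$. Applying Eq. (15) makes an error $O(xq^2\omega^{-1/2})$, which is also negligible.

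It is useful to record what the same substitutions give for the whole of $I$. The color sums are

$$\sum_\nu c_\nu\zeta_\nu^2=zC_A+x^2C_F,\qquad\sum_\nu c_\nu\eta_\nu\zeta_\nu=\frac{C_A}2-xC_F,\qquad\sum_\nu c_\nu\eta_\nu=C_F,$$

and the result is

$$\frac{I_{\rm as}}{q^2}=(zC_A+x^2C_F)\Big[\ln\frac{\Lambda^2}A+2\beta\Big]-(1-z^2)C_F\Big[\ln\frac A{\mu_F^2}-1\Big].\tag{16}$$

### 3.3 Small $x$ Terms

The part $I_*$ needs more care, since $q$ can exceed both $\sqrt A$ and $\Lambda$. We first separate these two scales.

Let $\mathbf F=(f-1)\boldsymbol\kappa$ and $F^{ij}=(f-1)\kappa^i\kappa^j/\kappa^2$. Then

$$\bar G_1-\bar G_1^\infty=-\boldsymbol\psi\cdot\big[\overline{\mathbf F(\boldsymbol\kappa')}-\mathbf F(\boldsymbol\kappa)\big],\qquad\bar G_2-\bar G_2^\infty=2\psi^i\,\overline{\xi^jF^{ij}(\boldsymbol\kappa')}+(f-1)\bar G_2^\infty .$$

The functions $\nabla\mathbf F$ and $F^{ij}$ are bounded, and their gradients are $O(1/\Lambda)$. Both differences are therefore at most $C\kappa^{-1}\xi^s\Lambda^{1-s}$, for any $1\le s\le2$.

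Write $h=1-(1-h)$ and set $f=1$ in the second piece. For $i=1,2$ this gives

$$g_i(\xi)=\xi^2\big[j_i(\Lambda^2/\xi^2)-\delta_{i2}M(A/\xi^2)\big]+O(\xi^s\Lambda^{1-s}\sqrt A),\tag{17}$$

where

$$\xi^2j_i=\int d\kappa^2\,\bar G_i,\qquad\xi^2M=\int d\kappa^2\,(1-h)\min(1,\xi^2/\kappa^2).$$

Choose $s=1$ for $\omega<1$ and $s=7/4$ for $\omega>1$. The error is then $O(q\,\omega^{1/2})$ or $O(q^{7/4}\omega^{-1/4})$ respectively, and is negligible.

At small argument, $j_i(Y)$ and $M(Y)$ are $O(Y^{1/2})$. This follows from $|G_{1,2}|\le C\xi|\boldsymbol\psi|$ and from fact 3. At large argument, fact 3 gives $M=\ln Y+1+O(1/Y)$. To obtain the $j_i$ there, compare Eq. (17) at $s=2$ with Eqs. (14) and (15), choosing $A=\xi\Lambda$:

$$j_1=\beta+\tfrac12+O(Y^{-1/4}),\qquad j_2=\ln Y+O(Y^{-1/4}).\tag{18}$$

Now let $\Phi$ be any of $j_1,j_2,M$, and let $\Phi_{\rm as}$ be its large argument form. Each enters $\mathcal Z$ with a polynomial weight $\varphi(x)$ and an argument $Y_0X^m$. Here $X=xz^{m'}$, $m\in\{1,2\}$, $m'\in\{0,\pm1\}$ and $Y_0^{-1}\le Cq^2/E$. We claim that

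$$\begin{aligned}\int_0^1\frac{dx}x\varphi(x)\Phi(Y_0X^m)={}&\varphi(0)\int_0^1\frac{dx}x\Phi(Y_0x^m)\\&+\int_0^1\frac{dx}x\big[\varphi(x)\Phi_{\rm as}(Y_0X^m)-\varphi(0)\Phi_{\rm as}(Y_0x^m)\big]+O(Y_0^{-1/4}).\end{aligned}\tag{19}$$

To see this, note that $|\Phi-\Phi_{\rm as}|\le CY^{-1/4}$ for all $Y>0$. That bounds the discrepancy on $x>1/4$. On $x<1/4$, change variables to $X$, so that $\varphi\,dx/x=[\varphi(0)+O(X)]\,dX/X$. The $\varphi(0)$ terms cancel, and the same bound controls the rest. The error in Eq. (19) is negligible because $\int_qq^2(q^2/E)^{1/4}=O(1)$.

With $J=2j_1+j_2$, we have shown that, up to negligible terms,

$$\mathcal Z=C_A\int_0^1\frac{dx}x\Big[J\Big(\frac{4x^2E^2}{q^2}\Big)-M\Big(\frac{2xE}{q^2\bar t}\Big)\Big]+\mathcal Z_h,\tag{20}$$

$$\mathcal Z_h=\int_0^1\frac{dx}x\Big[\frac{1+z^2}2\frac{I_{\rm as}}{q^2}-C_A\big(\ln(2xE\bar t)+2\beta\big)\Big].$$

### 3.4 Complete Expansion in $\ln E$

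Let $\tau=\ln(\mu\bar t)$ and $w=\ln(q^2/\mu^2)$. By Eq. (18), the $J$ integral in Eq. (20) is, up to a negligible term,

$$\tfrac14(2\ell-w)^2+(\tfrac12+\beta)(2\ell-w)+\beta',\tag{21}$$

where

$$\beta'=\frac12\int_0^\infty\frac{dY}Y\big[J(Y)-\theta(Y-1)(\ln Y+1+2\beta)\big]$$

is a finite number that depends only on $f$.

For $M$ we use its Mellin transform,

$$\int_0^\infty\frac{dY}{Y^{1+s}}M(Y)=\frac{\Gamma(s)\cos\frac{\pi s}2}{s(1-s)}\big\langle(t/\bar t)^{-s}\big\rangle_n=\frac1{s^2}+\frac1s+1+\frac v2-\frac{\pi^2}{24}+O(s).$$

The $M$ integral in Eq. (20) is therefore

$$\tfrac12(\ell-\tau-w)^2+(\ell-\tau-w)+1+\frac v2-\frac{\pi^2}{24}.\tag{22}$$

The integrals in $\mathcal Z_h$ are elementary. With $b=\ell+\tau+2\beta$ and $d=\ell-\tau-1-\ln(\mu_F^2/\mu^2)$,

$$\mathcal Z_h=C_A\Big[\frac{103}{36}-\frac{\pi^2}6-\frac{17}{12}b\Big]+C_F\Big[\frac7{24}b-\frac{25}{24}d+\frac{19}{12}\Big].\tag{23}$$

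Collecting Eqs. (21)–(23), we have

$$\mathcal Z=\frac{C_A}2\ell^2+r_1\ell+r_0+C_A\Big[\Big(\frac12-\beta-\tau\Big)w-\frac{w^2}4\Big],\tag{24}$$

with

$$r_1=C_A\Big(\tau+2\beta-\frac{17}{12}\Big)-\frac34C_F,\tag{25}$$

$$\begin{aligned}r_0={}&C_A\Big[\frac{67}{36}-\frac{\pi^2}8-\frac{\tau^2}2-\frac{5\tau}{12}-\frac v2-\frac{17\beta}6+\beta'\Big]\\&+C_F\Big[\frac{21}8+\frac{4\tau}3+\frac{7\beta}{12}+\frac{25}{24}\ln\frac{\mu_F^2}{\mu^2}\Big].\end{aligned}\tag{26}$$

The last integral follows from Eq. (5) and from $\int_qq^2w^j=\mu^2\ell_q^{j+1}/(j+1)+O(1)$. Our main result for case (K) is

$$\boxed{\begin{aligned}\langle p_\perp^2\rangle_{\rm NLO}=\frac{\alpha_s}\pi C_F\chi\mu^2\Big\{&\Big(\frac{C_A}2\ell^2+r_1\ell+r_0\Big)(\ell_q-1)\\&+C_A\Big[\frac{1-2\beta-2\tau}4\,\ell_q^2-\frac{\ell_q^3}{12}\Big]\Big\}+O(1).\end{aligned}}\tag{27}$$

We have dropped the subscript 1 because Sec. 4 shows that all other orders in opacity fit inside the $O(1)$.

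The cubic coefficient is $C_A(\frac12-\frac1{12})=\frac5{12}C_A$, which gives Eq. (2). It does not depend on the shape of the cutoff or of the profile.

### 3.5 Minimum Formation Time

In case (F) the ratio $\Lambda^2/A=\bar t/t_{\min}$ is fixed, so the $\gamma_i$ are constants. Define

$$\Gamma_*=2\gamma_1+\gamma_2=\int_0^\infty\frac{dy}y\Big[1-\Big\langle\cos\frac{yt}{t_{\min}}\Big\rangle_n\Big]\big(f^2-2fD^2f\big).$$

For $A>q^2$, Eq. (14) gives $I_*=C_A\Gamma_*q^2+O(xq^2+q^3/\sqrt A)$. For $A<q^2$ we have $|I_*|\le Cq\Lambda\le Cq\sqrt A$. So $I_*$ contributes $C_A\Gamma_*(\ell-w)+O(1)$ to $\mathcal Z$.

In $I-I_*$, only $\gamma_F$ grows with $E$. Since $\frac12\int_0^1(1+z^2)(1+z)\,dz=\frac{25}{24}$, this part contributes $-\frac{25}{24}C_F\ell+O(1)$. Integrating over $q$, and using Sec. 4 again, we find

$$\boxed{\langle p_\perp^2\rangle_{\rm NLO}=\frac{\alpha_s}{2\pi}C_F\chi\mu^2\Big[C_A\Gamma_*-\frac{25}{12}C_F\Big]\ln^2\frac E\mu+O(\ln E).}\tag{28}$$

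For $N_c=3$, radiation broadens at high energy if $\Gamma_*>25/27$ and narrows if $\Gamma_*<25/27$.

For a long medium, Eq. (15) gives $\Gamma_*=\ln(\bar t/t_{\min})+2\beta+O(\sqrt{t_{\min}/\bar t})$, so there is broadening. For a medium much shorter than $t_{\min}$ we have $\Gamma_*\to0$, so there is narrowing.

## 4 Asymptotic Scaling: Higher Orders in Opacity

We now bound the rest of Eq. (10), in both cases (K) and (F).

### 4.1 The Remainder

Put $\mathbf u=\boldsymbol\phi_tW_t+\delta\mathbf u$. Because $c_2+c_3=C_F$, Eq. (7) gives

$$\partial_t\delta\mathbf u=(-i\Omega+n\mathcal L)\delta\mathbf u+n\mathbf S_t,$$

$$\mathbf S_t=\sum_\nu c_\nu\int_q\big[\boldsymbol\phi_t(\boldsymbol\kappa+\zeta_\nu\mathbf q)-\boldsymbol\phi_t(\boldsymbol\kappa)\big]W_t(\mathbf P+\eta_\nu\mathbf q).$$

Let $U(t,t')$ be the transposed propagator, defined by $\partial_{t'}U=U(-i\Omega+n(t')\mathcal L)$ and $U(t,t)=1$. The orders beyond the first in the time integral of Eq. (10) sum to

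$$\mathcal E(x)=\int_0^\infty dt\,n\Big[(\mathbf b_t,\mathbf S_t)+\big(\mathcal L\mathbf a,\boldsymbol\phi_t(W_t-W_0)\big)\Big],\qquad\mathbf b_t=\int_t^\infty dt'\,n(t')\,U(t,t')\mathcal L\mathbf a.\tag{29}$$

The observable $\mathbf a$ has the form $\mathbf e=\mathbf e_0+P^j\mathbf e_1^j+P^2\mathbf e_2$, with coefficients that depend on $\boldsymbol\kappa$. The operator $\mathcal L$ preserves this form:

$$(\mathcal L\mathbf e)_0=\mathcal L_0\mathbf e_0+\mathcal L_1^j\mathbf e_1^j+\mathcal L_2\mathbf e_2,\quad(\mathcal L\mathbf e)_1^j=\mathcal L_0\mathbf e_1^j+2\mathcal L_1^j\mathbf e_2,\quad(\mathcal L\mathbf e)_2=\mathcal L_0\mathbf e_2 .$$

Here $\mathcal L_0$ is $\mathcal L$ acting on functions of $\boldsymbol\kappa$ alone. The operators $\mathcal L_1^j$ and $\mathcal L_2$ shift $\boldsymbol\kappa$ by $\zeta_\nu\mathbf q$ and integrate with the weights $\sum_\nu c_\nu\eta_\nu\int_qq^j$ and $\sum_\nu c_\nu\eta_\nu\int_qq^2$. On $L^1(d^2\boldsymbol\kappa)$ their norms are $O(1)$, $O(1)$ and $O(\ell)$ respectively.

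With $\omega_+=\max(1,\omega)$, define

$$\|\mathbf e\|=\|\mathbf e_0\|_1+\omega_+^{1/4}\|\mathbf e_1\|_1+\ell\,\omega_+^{1/2}\|\mathbf e_2\|_1 .$$

In this norm $\|\mathcal L\|\le C$, and free evolution is an isometry. The opacity series for $U$ therefore converges, and $\|U\|\le e^{C\chi}$.

### 4.2 Estimates

**The source.** Fact 2 and $|1-e^{-i\Omega t}|\le\min(2,\Omega t)$ give $|\boldsymbol\phi_t|\le C(t/\omega)^{1/2}$ and $|\nabla\boldsymbol\phi_t|\le Ct/\omega$. The bracket in $\mathbf S_t$ is thus at most

$$C(1+t)\min\big(q\,\omega^{-1},\ q^{1/2}\omega^{-3/4},\ \omega^{-1/2}\big).$$

The moments of $W_t(\mathbf P+\eta_\nu\mathbf q)$ with $1$, $\mathbf P$ and $P^2$ are $1$, $-\eta_\nu\mathbf q$ and $O(\ell+q^2)$. For $\omega\ge1$, use the three entries of the minimum for these three moments in turn. For $\omega<1$, use the last entry for all of them. This gives

$$|(\mathbf e,\mathbf S_t)|\le C(1+t)\min(\omega^{-1},\omega^{-1/2})\,\|\mathbf e\|.\tag{30}$$

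**The time integral.** Let $R=(1+i\Omega)^{-1}$ and $\mathbf e=R\mathcal L\mathbf a$. Insert $U\,i\Omega\,\mathbf e=-\partial_{t'}U\mathbf e+nU\mathcal L\mathbf e$ into $\mathbf b_t$ and integrate by parts:

$$\mathbf b_t=n(t)\mathbf e+\int_t^\infty\big[n\,dt'+dn(t')\big]U\mathbf e+\int_t^\infty dt'\,n^2\,U\mathcal L\mathbf e .$$

Since $n$ has bounded variation, $\|\mathbf b_t\|\le C\|R\mathcal L\mathbf a\|$.

**The observable.** By Eq. (9),

$$\mathbf a_0=\kappa^2\boldsymbol\psi,\qquad\mathbf a_1^j=-2z\kappa^j\boldsymbol\psi,\qquad\mathbf a_2=-(1-z^2)\boldsymbol\psi.$$

Average over the direction of $\mathbf q$. Use Taylor's theorem with fact 2 for $\kappa>2q$, and direct bounds for $\kappa<2q$. The results are

$$|\mathcal L_0\mathbf a_0|+|\mathcal L_1^j\mathbf a_1^j|\le C\int_q\min(q,q^2/\kappa)\le C\kappa^{-1/2},$$

$$|\mathcal L_0\mathbf a_1|\le C\int_q\min(1,q/\kappa)\le C\kappa^{-1},\qquad\|\mathcal L_0\mathbf a_2\|_1\le Cx\int_qq\le Cx.$$

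Now $|R|\le C\min(1,\omega/\kappa^2)$. Hence $\|R\kappa^{-1/2}\|_1\le C\omega^{3/4}$, and $\|R\,|\boldsymbol\kappa+\boldsymbol\xi|^{-1}\|_1\le C\omega^{1/2}$ for every $\boldsymbol\xi$. The latter bound also controls $R\mathcal L_1\mathbf a_2$ and $R\mathcal L_2\mathbf a_2$. For $\omega\ge1$ we obtain

$$\|R\mathcal L\mathbf a\|\le C\big(\omega^{3/4}+x\ell\,\omega^{1/2}\big).$$

For $\omega<1$, both cutoffs satisfy $\Lambda^2\le C\omega$, so

$$\|R\mathcal L\mathbf a\|\le C\|\mathbf a\|\le C(\Lambda^3+\Lambda^2+x\ell\Lambda)\le C\big(\omega+x\ell\,\omega^{1/2}\big).$$

### 4.3 Complete Bound

The second term in the bracket of Eq. (29) is the second moment of $W_t$ times $\int d^2\boldsymbol\kappa\,\boldsymbol\phi_t\cdot\mathcal L_0\mathbf a_2$. It is at most $C(1+t)\,x\ell\,\omega^{-1/2}$. Combining this with the estimates above gives

$$|\mathcal E(x)|\le C\Big[\min(\omega^{1/2},\omega^{-1/4})+x\ell\,\omega^{-1/2}\Big].\tag{31}$$

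Integrate with $P_{gq}\,dx$ and $\omega=x(1-x)E$. The first term gives $O(1)$, and the second gives $O(\ell/\sqrt E)$. Therefore, at any fixed opacity,

$$\boxed{\sup_{E\ge2\mu}\big|\langle p_\perp^2\rangle_{\rm NLO}-\langle p_\perp^2\rangle_{\rm NLO,1}\big|<\infty .}\tag{32}$$

This completes the derivation of Eqs. (27) and (28).

## 5 Discussion of Results

### 5.1 Comparison to Clayton et al.

Take $x\to0$ and $f=1$, and set $\mathbf k=\boldsymbol\kappa+\mathbf q$. The gain terms of channels 1 and 2 then carry the recoil weights $\Delta=k^2$ and $\Delta=\kappa^2-q^2$, and the loss terms carry $\kappa^2$. Their sum is

$$\mathcal K^\infty=2C_A\Big[1-\frac{(\boldsymbol\kappa\cdot\mathbf k)^2}{\kappa^2k^2}\Big]=2C_A\frac{(\mathbf k\times\mathbf q)^2}{k^2(\mathbf k-\mathbf q)^2}\ge0.\tag{33}$$

Since $h\ge0$, no choice of integration region can turn this soft kernel into a narrowing.

CSH assign the single weight $\kappa^2=(\mathbf k-\mathbf q)^2$ to every term. That replaces Eq. (33) by $2C_A\,\mathbf k\cdot\mathbf q/k^2$, which integrates to zero over any disc $k<k_{\max}$. Only the interference part $h-1$ then survives, and for an exponential profile it gives a negative result.

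The uniform weight misses two effects. In channel 1 the quark itself is kicked by $-\mathbf q$. In channel 2 the virtual term removes a quark of momentum $\mathbf q$. The sign of Eq. (1) comes from this choice of weight.

### 5.2 Comparison to Kang et al.

At fixed $\kappa$ and small $x$ we have $dx/x=-d\Omega/\Omega$. For $\kappa\gg q$, Eqs. (11) and (13) then give a relative correction, per unit $\ln\kappa^2$, of

$$\frac{\alpha_sC_A}\pi\int\frac{d\Omega}\Omega\,\big\langle1-\cos\Omega t\big\rangle_n.\tag{34}$$

The twist-4 evolution kernel [3] contains, with $\hat x=x_B/x'$ and a prefactor $\alpha_s/2\pi$,

$$\frac{C_A}{2(1-\hat x)}\Big\{4T(x_B,x'-x_B,0)-(1+\hat x)\big[T(x',0,x_B-x')+T(x_B,x'-x_B,x'-x_B)\big]\Big\}.$$

For a loosely bound nucleus, the third argument of $T$ supplies a phase $e^{\pm i\Omega t}$ with $\Omega=(x'-x_B)p^+$. As $\hat x\to1$, the braces become proportional to $4\langle1-\cos\Omega t\rangle_n$. Integration with $dx'/x'$ then reproduces Eq. (34). The $C_A$ terms that Ref. [1] set aside as absent from the opacity expansion are thus exactly the ones that carry its soft logarithm.

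Two further features agree. Our $\mu_F$ dependence is governed by $\int_0^1z^2P_{qq}\,dz=-\frac{25}{12}C_F$, as the $z_h^2$ weighted fragmentation term of Ref. [3] requires. The factor $zC_A+x^2C_F$ in Eq. (16) is the color factor of their hard–hard double scattering. We have not matched the finite terms, or those describing initial state radiation.

### 5.3 Comparison to Zakharov

The term $-(1-z^2)\gamma_F$ in Eq. (10) is the negative contribution found in Ref. [10]. For $\kappa^2\gg A,q^2$ it combines with Eq. (13) into

$$\frac{q^2}{\kappa^2}\big[zC_A+2xC_F-(1-z^2)C_F\big]=\frac{q^2}{\kappa^2}\big(zC_A+x^2C_F\big)>0 .$$

The net negative logarithm therefore comes only from $\mu_F^2<\kappa^2<A$, that is, from splittings that form beyond the medium.

This cancellation requires a common cutoff for the two terms. In the first paper of Ref. [10], the negative term extends to $\kappa=E\min(x,z)$, while the rest is cut at a formation time of the order of the Debye length. With a common formation time cutoff, Eq. (28) shows that the negative term and the positive soft term [5] grow at the same rate. The length of the medium decides which one is larger.

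## 6 Discussion and Conclusions

We have derived the one-loop broadening of a quark produced in a medium, including virtual terms and hard gluons. At the kinematic scales of Ref. [1] the correction is positive and cubic in $\ln E$, and Eq. (27) gives every logarithm. With a minimum formation time it is quadratic, and Eq. (28) gives its coefficient. In both cases multiple scattering changes the result only by a bounded amount.

These results have definite limits. They hold for $E\to\infty$ in a fixed medium, and the bound in Eq. (32) is not uniform in the opacity. They give the coefficient of $\alpha_s$, and resummation [6, 8] is needed once the correction rivals Eq. (5). They also refer to the quark rather than to a reconstructed jet axis.

Finally, the third logarithm in case (K) comes from formation times far below $1/\mu$, where a plasma is not well described by a field uncorrelated in time. Case (F) is the more realistic one. There, radiation broadens at high energy in any medium sufficiently long compared with $t_{\min}$.
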